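# A three-point proof of the Forrester–Witte Painlevé VI theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Witte proved that certain four-parameter averages over the Jacobi, Cauchy and circular Jacobi unitary ensembles satisfy the σ-form of Painlevé VI. We give a short, self-contained proof at fixed matrix size. We let all three finite singular points of the weight move and attach a polynomial to each. The three polynomials lie in a two-dimensional space, so a 3 × 3 determinant vanishes. Together with affine invariance, this gives the Painlevé equation.

## 1. Introduction

### 1.1 The theorem

Fix $N\ge1$, put $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and consider

$$
E(t)=\frac1{N!}\int_{\Gamma^N}\Delta(x)^2\prod_{l=1}^N x_l^{a}(1-x_l)^{b}(t-x_l)^{\mu}\,dx_l. \tag{1}
$$

Up to a constant, the Jacobi average of [FW] is the case

$$
\int_\Gamma=\int_0^t+\,(1-\xi)\int_t^1,\qquad 0<t<1,\quad \xi\in\mathbb C. \tag{2}
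$$

To treat the other ensembles at the same time, we allow more general contours. A *path* is a polygonal line whose ends are among $0,1,t,\infty$ and which otherwise avoids these points. It carries continuous branches of $\log x$, $\log(1-x)$ and $\log(t-x)$. Let $\Gamma$ be a finite complex linear combination of paths, such that at least one of the four points is not an end of any of them. As $t$ varies in a small disc in $\mathbb C\setminus\{0,1\}$, the paths are deformed with it.

The complex exponents $a,b,\mu$ are attached to the points $0,1,t$. We call them *admissible* if they satisfy the convergence conditions:

- the exponent at each finite end has real part $>-1$;
- $\operatorname{Re}(a+b+\mu)<1-2N$ if $\infty$ is an end.

Put

$$
m=\frac{a+b}2,\qquad \kappa=\frac{b-a}2,\qquad d=N(N+a+b+\mu),
$$

$$
(v_1,v_2,v_3,v_4)=(N+m,\ \kappa,\ -m,\ -N-m-\mu),
$$

$$
e_2'=v_1v_3+v_1v_4+v_3v_4=-d-m^2,\qquad e_2=\sum_{j<k}v_jv_k=e_2'-\kappa(m+\mu).
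$$

**Theorem 1.** *For admissible exponents, and wherever $E\ne0$, define*

$$
\sigma=t(t-1)\frac{E'}{E},\qquad h=\sigma+e_2'\,t-\tfrac12e_2 .
$$

*Then $h$ satisfies the Jimbo–Miwa–Okamoto σ-form of Painlevé VI:*

$$
h'\big(t(1-t)h''\big)^2+\Big(h'\big[2h-(2t-1)h'\big]+v_1v_2v_3v_4\Big)^2=\prod_{k=1}^4(h'+v_k^2). \tag{3}
$$

The Jacobi and Cauchy cases are the main theorem of Forrester and Witte [FW, Propositions 12, 13 and 15]. Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 translates it to the individual ensembles. Section 5 proves the accompanying statements of [FW], namely the boundary conditions and the identification of $E$ with Okamoto's determinant. The difference equations, scaling limits and applications in [FW] are not revisited.

### 1.2 Earlier proofs

For $\mu=0$, differential equations were obtained by Tracy–Widom [TW], Haine–Semengue [HS], Witte–Forrester [WF] and Borodin–Deift [BD]. For general $\mu$ we know three routes to (3).

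1. **Okamoto's theory** [Ok, FW]. One starts from the Painlevé VI Hamiltonian and its Bäcklund transformations, and derives a Toda equation. In [FW] one step of this is checked by computer algebra. The Toda equation is solved by Wronskians, which contiguity relations then convert into (1).

2. **Isomonodromy.** The orthogonal polynomials of the weight satisfy a Fuchsian system that deforms isomonodromically (Magnus [Ma]). The Hankel determinant is identified with the τ-function of that system (Bertola–Eynard–Harnad [BEH], Bertola [Be]). One then applies the Jimbo–Miwa reduction of the Schlesinger equations to (3) [JM].

3. **Ladder operators.** Dai and Zhang [DZ] treat $t$ outside the support. Min and Chen [MC] treat the Jacobi case with a jump, for positive exponents and a nonnegative weight. These are the most elementary earlier proofs we know. They use the recurrence coefficients, four auxiliary sequences, three compatibility conditions and Toda-type equations, followed by an elimination.

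### 1.3 What is new

The contribution is the proof. It obtains (3) from an identity valid for an arbitrary background weight (Proposition 2), which is proved by three short steps of linear algebra. The special form of (1) enters only through an affine change of variable.

The proof uses no recurrence in $N$, no differential equation in $x$, no monodromy and no Painlevé theory. There are no constants of integration to determine, positivity of the weight is not needed, and all the algebra is displayed.

Several ingredients have precedents. Formulas (8)–(10) below are low-order cases of the determinantal and variational formulas for resolvent correlators, as in Bergère–Eynard [BE]. Step 3 is a form of the Christoffel–Darboux formula. Equations (9) are of three-wave type, and the link between such $3\times3$ systems and Painlevé VI is known [Ha, KK, CGM]. The elimination of the two cyclic products has a counterpart in [CGM]. Rumanov [Ru] found different weight-independent equations for unitary ensembles. None of these results is assumed here.

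## 2. The three-point identity

Let $(t_1,t_2,t_3)$ range over an open set of triples of distinct complex numbers. Write

$$
t_{jk}=t_j-t_k,\qquad \partial_j=\frac{\partial}{\partial t_j},\qquad f_j(x)=\frac1{x-t_j}.
$$

Let $L$ be a linear functional on the span of $1,x,\dots,x^{2N-2},f_1,f_2,f_3$, whose values on these basis elements are holomorphic in $(t_1,t_2,t_3)$. Suppose that, for constants $\alpha_1,\alpha_2,\alpha_3$,

$$
\partial_kL(g)=-\alpha_kL(f_kg)\qquad\text{for every basis element } g\ne f_k. \tag{4}
$$

By partial fractions, $f_kg$ lies in the span. The model is integration against $w_0(x)\prod_j(x-t_j)^{\alpha_j}$, where $w_0$ is any weight independent of the $t_j$.

**Proposition 2.** *Let $D=\det\big[L(x^{j+k})\big]_{j,k=0}^{N-1}$. Where $D\neq0$, put*

$$
F=\log D,\qquad u_{jk}=t_{jk}^2\,\partial_j\partial_kF+\alpha_j\alpha_k\quad(j\ne k).
$$

*Then*

$$
\big(t_{12}t_{13}t_{23}\,\partial_1\partial_2\partial_3F\big)^2=\big(\alpha_1u_{23}+\alpha_2u_{13}+\alpha_3u_{12}-\alpha_1\alpha_2\alpha_3\big)^2-4u_{12}u_{13}u_{23}. \tag{5}
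$$

*Proof.* Let $V$ be the space of polynomials of degree $<N$, and let $W=V+\operatorname{span}(f_1,f_2,f_3)$. Call $g\in W$ *orthogonal* if $L(gp)=0$ for all $p\in V$.

Since $D\ne0$, each $g\in W$ has a unique projection $\Pi g\in V$ such that $g-\Pi g$ is orthogonal. In particular, an orthogonal element is determined by its three residues. Define

$$
q_j=\Pi f_j,\qquad S_j=f_j-q_j,\qquad R_j=(x-t_j)S_j=1-(x-t_j)q_j,\qquad r_{jk}=R_j(t_k).
$$

Thus $R_j$ is a polynomial of degree $\le N$, and $r_{jj}=1$. Put

$$
A=r_{12}r_{23}r_{31},\qquad B=r_{13}r_{32}r_{21}.
$$

We shall see that (5) is the identity $(A-B)^2=(A+B)^2-4AB$.

**Step 1: the first derivative.** Apply $\partial\log\det H=\operatorname{tr}(H^{-1}\partial H)$ to the moment matrix $H$. By (4), $\partial_jF$ is $-\alpha_j$ times the trace of the map $p\mapsto\Pi(f_jp)$ on $V$. Now

$$
\Pi(f_jp)=\frac{p(x)-p(t_j)}{x-t_j}+p(t_j)\,q_j .
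$$

The first term lowers the degree, so it contributes no trace. The second is a map of rank at most one, with trace $q_j(t_j)$. Hence

$$
\partial_jF=-\alpha_j\,q_j(t_j). \tag{6}
$$

**Step 2: the mixed derivatives.** Let $k\ne j$, and differentiate $L(S_jp)=0$ with respect to $t_k$ for fixed $p\in V$. By (4), the element $\partial_kq_j+\alpha_kf_kS_j$ of $W$ is orthogonal. Its residues are $\alpha_k/t_{jk}$ at $t_j$, $\alpha_kS_j(t_k)=-\alpha_kr_{jk}/t_{jk}$ at $t_k$, and zero at the third point. Therefore

$$
\partial_kq_j+\alpha_kf_kS_j=\frac{\alpha_k}{t_{jk}}\,(S_j-r_{jk}S_k),
$$

which rearranges to

$$
\partial_kq_j(x)=\alpha_k\,\frac{R_j(x)-r_{jk}R_k(x)}{t_{jk}\,(x-t_k)}. \tag{7}
$$

Set $x=t_j$ in (7) and use (6). This gives

$$
u_{jk}=\alpha_j\alpha_k\,r_{jk}r_{kj}. \tag{8}
$$

Next take $k=3$ in (7), and use $r_{12}=1+t_{12}q_1(t_2)$ and $r_{21}=1-t_{12}q_2(t_1)$. This gives

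$$
\partial_3r_{12}=\frac{\alpha_3t_{12}}{t_{13}t_{23}}(r_{12}-r_{13}r_{32}),\qquad
\partial_3r_{21}=-\frac{\alpha_3t_{12}}{t_{13}t_{23}}(r_{21}-r_{23}r_{31}). \tag{9}
$$

Applying $\partial_3$ to $u_{12}=\alpha_1\alpha_2r_{12}r_{21}$ now yields

$$
t_{12}t_{13}t_{23}\,\partial_1\partial_2\partial_3F=\alpha_1\alpha_2\alpha_3\,(A-B). \tag{10}
$$

**Step 3: three vectors in a plane.** If $\deg p\le N-2$, then $(x-t_j)p\in V$, so $L(R_jp)=0$. These are $N-1$ linear conditions on the $(N+1)$-dimensional space of polynomials of degree $\le N$. They are independent, already on $V$, because $D\ne0$.

So $R_1,R_2,R_3$ lie in a two-dimensional space, and $\det[r_{jk}]_{j,k=1}^3=0$. Since $r_{jj}=1$, this says

$$
A+B=r_{12}r_{21}+r_{13}r_{31}+r_{23}r_{32}-1. \tag{11}
$$

Finally, $AB=(r_{12}r_{21})(r_{13}r_{31})(r_{23}r_{32})$. Multiply $(A-B)^2=(A+B)^2-4AB$ by $(\alpha_1\alpha_2\alpha_3)^2$ and insert (8), (10) and (11). The result is (5). ∎

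## 3. Proof of Theorem 1

**Moving all three points.** For $(t_1,t_2,t_3)$ near $(0,1,t)$, put $(\alpha_1,\alpha_2,\alpha_3)=(a,b,\mu)$ and

$$
w(x)=(x-t_1)^a(t_2-x)^b(t_3-x)^\mu,\qquad L(g)=\int_\Gamma g\,w\,dx .
$$

The finite ends of the paths move with the $t_j$. By Cauchy's theorem, small displacements of the other vertices and of the rays do not affect the integrals. Parametrising each piece affinely by a fixed interval shows that the moments are holomorphic in the $t_j$ and in the admissible exponents.

We may assume that the exponent at every finite end has real part $>1$. Indeed, such exponents form an open subset of the convex set of admissible exponents. This subset is nonempty: if $\infty$ is an end, then some finite point is not, and its exponent can be taken very negative. After multiplication by a sufficiently high power of $E$, equation (3) becomes a polynomial relation among $t,a,b,\mu,E,E',E'',E'''$ that is trivially true where $E=0$. By the identity theorem, it extends from this subset to all admissible exponents.

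Under this assumption, $gw$ vanishes at all ends for each basis element $g$. Differentiation of $L(g)$ therefore produces no boundary terms. Since $\partial_kw=-\alpha_kf_kw$, condition (4) holds, and Proposition 2 applies.

**Affine invariance.** Expanding the two Vandermonde determinants in (1) gives Heine's formula $E(t)=D(0,1,t)$. The substitution $x=t_1+(t_2-t_1)y$ then gives

$$
D(t_1,t_2,t_3)=(t_2-t_1)^d\,E\Big(\frac{t_3-t_1}{t_2-t_1}\Big).
$$

Hence

$$
\partial_1F=\frac{\sigma}{t_{31}}-\frac d{t_{21}},\qquad \partial_2F=\frac d{t_{21}}-\frac{\sigma}{t_{32}},
$$

with $\sigma$ evaluated at $t_{31}/t_{21}$. Differentiating again, we find at the point $(0,1,t)$

$$
u_{12}=d-\sigma'+ab,\qquad u_{13}=t\sigma'-\sigma+a\mu,\qquad u_{23}=\sigma-(t-1)\sigma'+b\mu,
$$

and $\partial_1\partial_2\partial_3F=-\sigma''$. So (5) becomes the ordinary differential equation

$$
\big(t(1-t)\sigma''\big)^2=(a\,u_{23}+b\,u_{13}+\mu\,u_{12}-ab\mu)^2-4u_{12}u_{13}u_{23}. \tag{12}
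$$

**The standard form.** It remains to rewrite (12) as (3). Put

$$
X=t(1-t)h'',\qquad Y=2h-(2t-1)h',\qquad z=h',\qquad Z=z-v_1v_4 .
$$

From the definitions,

$$
z=\sigma'-d-m^2,\qquad Z=\sigma'+m\mu,\qquad Y=2\sigma-(2t-1)\sigma'+\kappa(m+\mu).
$$

Since $a=m-\kappa$ and $b=m+\kappa$, it follows that

$$
u_{12}=-(z+\kappa^2),\qquad P:=u_{23}+u_{13}=Z+m\mu,\qquad Q:=u_{23}-u_{13}=Y+\kappa(\mu-m).
$$

With $C=mZ-\mu z$, equation (12) reads

$$
X^2=(C-\kappa Q)^2+(z+\kappa^2)(P^2-Q^2).
$$

Multiply by $z$ and use $z(C-\kappa Q)^2+(zQ+\kappa C)^2=(z+\kappa^2)(C^2+zQ^2)$. This gives

$$
zX^2+(zQ+\kappa C)^2=(z+\kappa^2)(C^2+zP^2).
$$

On the left,

$$
zQ+\kappa C=zY-\kappa m\,v_1v_4=zY+v_1v_2v_3v_4 .
$$

On the right, $\kappa=v_2$, and $\mu=-(v_1+v_4)$ gives

$$
C^2+zP^2=(z+m^2)(Z^2+\mu^2z)=(z+v_3^2)(z+v_1^2)(z+v_4^2).
$$

This is (3). ∎

## 4. The ensembles

On the real line we follow [FW] in setting $(s-x)^\mu=e^{-\pi i\mu}|s-x|^\mu$ for $x>s$. Any other convention only changes $\xi$.

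**Jacobi.** Take $\Gamma$ as in (2). Theorem 1 applies for all $\xi$ and all $a,b,\mu$ with real parts $>-1$. The choice $\Gamma=(0,1)$ covers $\xi=0$ with $t\notin[0,1]$.

**Cauchy.** For $\operatorname{Re}\mu>-1$ and $\operatorname{Re}(2\eta_1-\mu)>2N-1$, let $E^{\rm Cy}(s)$ be the integral of

$$
\Delta(x)^2\prod_l(1+ix_l)^{-\eta_1-i\eta_2}(1-ix_l)^{-\eta_1+i\eta_2}(s-x_l)^\mu,
$$

with each variable integrated by $\int_{-\infty}^\infty-\xi\int_s^\infty$. The map $x\mapsto(1+ix)/2$ turns this into (1), where $\Gamma$ is a combination of the two vertical rays from $t=(1+is)/2$. The parameters are

$$
a=-\eta_1-i\eta_2,\qquad b=-\eta_1+i\eta_2,\qquad v=(N-\eta_1,\ i\eta_2,\ \eta_1,\ \eta_1-N-\mu).
$$

We have $h(t)=\frac i2U(s)$, where

$$
U(s)=(1+s^2)\frac{d}{ds}\log E^{\rm Cy}(s)+e_2's+\eta_2(\mu-\eta_1) \tag{13}
$$

is the function $U_N^{\rm Cy}$ of [FW]. Since $h'=U'$, $h''=-2iU''$ and $t(1-t)=(1+s^2)/4$, equation (3) becomes

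$$
U'\big((1+s^2)U''\big)^2+4\big(U'(U-sU')-iv_1v_2v_3v_4\big)^2+4\prod_{k=1}^4(U'+v_k^2)=0 .
$$

**Circular Jacobi.** Let $E^{\rm cJ}(\phi)$ be the integral over $(-\pi,\pi)^N$ of

$$
|\Delta(e^{i\theta})|^2\prod_l\big(1-\xi^*\mathbf 1_{\theta_l>\pi-\phi}\big)\,e^{\omega_2\theta_l}\,|1+e^{i\theta_l}|^{2\omega_1}\,|e^{i(\pi-\phi)}-e^{i\theta_l}|^\mu ,
$$

where $1-\xi^*=(1-\xi)e^{-\pi i\mu}$. Put $x_l=\tan(\theta_l/2)$ and $s=\cot(\phi/2)$. Then $E^{\rm cJ}$ is a constant times $(1+s^2)^{-N\mu/2}E^{\rm Cy}(s)$, with $\eta_1=N+\omega_1+\mu/2$ and $\eta_2=\omega_2$. So (13) gives the formula of [FW]:

$$
\frac{d}{d\phi}\log E^{\rm cJ}=-\frac12\Big(U(s)+\omega_2\big(N+\omega_1-\tfrac\mu2\big)+\big(\omega_1+\tfrac\mu2\big)^2s\Big).
$$

## 5. The accompanying statements

Nothing in this section is used in the proof of Theorem 1.

### 5.1 Boundary conditions

Here the Jacobi parameters $a,b,\mu$ and the Cauchy parameters $\eta_1,\eta_2,\mu$ are real. For $\lambda>-1$, let $\rho_\lambda=\Delta(y)^2\prod_l y_l^\lambda(1-y_l)^\mu$ on $(0,1)^N$. Following Aomoto [Ao], integrate the identity

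$$
\sum_l\frac{\partial}{\partial y_l}\big(y_l(1-y_l)\rho_\lambda\big)=\Big(N(N+\lambda)-(2N+\lambda+\mu)\sum_ly_l\Big)\rho_\lambda .
$$

It shows that the mean of $\sum_l y_l$ under $\rho_\lambda$ is

$$
M(\lambda)=\frac{N(N+\lambda)}{2N+\lambda+\mu}.
$$

**Jacobi, $\xi=1$.** Put $x_l=ty_l$ and $d_0=N(N+a+\mu)$. Then $E=\mathrm{const}\cdot t^{d_0}(1-bM(a)t+\cdots)$, with a convergent series. So $h$ is analytic at $0$, and

$$
h=-\tfrac12e_2-d_0+\big(e_2'+d_0+bM(a)\big)t+O(t^2).
$$

**Jacobi, $\xi=0$.** The function $t^{-N\mu}E$ is analytic and nonzero at $\infty$. Since $e_2'+N\mu=-(N+m)^2$, the function $h+(N+m)^2t$ is a power series in $1/t$.

**Jacobi, $\mu=0$.** For $\xi\neq0$, differentiating the limits of integration gives

$$
E'=\frac{\xi\,t^a(1-t)^b}{(N-1)!}\int_{\Gamma^{N-1}}\Delta(t,x_2,\dots,x_N)^2\prod_{l\ge2}x_l^a(1-x_l)^b\,dx_l .
$$

As $t\to1^-$, replacing $\Gamma$ by $(0,1)$ here and in $E$ changes each by a factor $1+o(1)$. Hence $\sigma\sim\xi(t-1)\rho^{\rm J}(t)$, where $\rho^{\rm J}$ is the eigenvalue density of the Jacobi ensemble.

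**Cauchy, $\xi=1$.** For $x<-1$, the Cauchy weight is a constant times $|x|^{-2\eta_1}(1-2\eta_2/x+\cdots)$. Put $x_l=s/y_l$. The resulting density is $\rho_\lambda$ with $\lambda=2\eta_1-\mu-2N$, for which $M(\lambda)=-d/(2\eta_1)$. Thus

$$
E^{\rm Cy}=\mathrm{const}\cdot|s|^d\Big(1+\frac{\eta_2d}{\eta_1s}+\cdots\Big),
$$

with a convergent series in $1/s$. By (13), as $s\to-\infty$,

$$
U=-\eta_1^2s-\frac{\eta_2(N-\eta_1)(N+\mu-\eta_1)}{\eta_1}+O(1/s).
$$

**Cauchy, $\xi=0$.** Assume $\eta_1>N-\frac12$, which is the condition for the Cauchy ensemble itself to exist. Then, as $s\to-\infty$,

$$
U=-(N-\eta_1)^2s+o(|s|),\qquad\text{with error }O(1)\text{ if }\eta_1>N. \tag{14}
$$

To see this, write $E^{\rm Cy}=(e^{-\pi i\mu}|s|^{\mu})^NG(s)$, so that $G$ has the factors $(1-x_l/s)^\mu$ in its integrand. Rotate the negative half-axis to the ray $\arg x=3\pi/4$. On the new contour, $|1-x/s|$ is comparable to $1+|x/s|$. Hence, for $s\le-1$, both $(1-x/s)^\mu$ and $s\,\partial_s(1-x/s)^\mu$ are $O\big((1+|x|)^{\max(\mu,0)}\big)$.

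By dominated convergence, $G$ tends to the positive normalisation integral of the ensemble, and $sG'\to0$. We also have

$$
s\,\partial_s(1-x/s)^\mu=O\big(|s|^{-1}(1+|x|)^{\max(\mu,1)}\big),
$$

so $G'=O(s^{-2})$ when $\eta_1>N$. Now (13) gives (14).

In [FW] the error $O(1)$ is stated without a restriction on $\eta_1$, but some restriction is needed. Take $N=1$, $\frac12<\eta_1<1$ and $\mu\notin\mathbb Z$. Then $|\operatorname{Im}G(s)|$, which comes from $x<s$, has exact order $|s|^{1-2\eta_1}$. An error $O(1)$ in (14) would force it to be $O(1/|s|)$.

### 5.2 Identification with Okamoto's τ-function

Put $T=t(t-1)$, $\delta=T\,\frac{d}{dt}$, $\beta=1-2N-a-b-\mu$, and

$$
\tau_1(t)=\int_\Gamma x^{a+N-1}(1-x)^{b+N-1}(t-x)^\mu\,dx .
$$

This is an Euler integral for the Gauss equation with parameters $(-\mu,\beta;1-N-a-\mu)$. Okamoto's classical sequence of τ-functions [Ok], with parameters $(v_1,v_2,n-v_1,v_4)$ and first members $1,\tau_1$, is given by

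$$
\tau_n=T^{-n(n-1+\beta)/2}\det\big[\delta^{j+k}(T^{\beta/2}\tau_1)\big]_{j,k=0}^{n-1}.
$$

Forrester and Witte show that $E$ is a constant multiple of $\tau_N$. Moving the singular points proves this too.

**Proposition 3.** *For admissible exponents,*

$$
\tau_N=(-1)^{N(N-1)/2}\prod_{j=1}^{N-1}\big((a+j)(b+j)\big)^j\cdot E .
$$

*Proof.* Translate the configuration of Section 3 so that $t_3=0$ and $(t_1,t_2)$ is near $(-t,1-t)$. The function

$$
\Phi(t_1,t_2)=L\big((x-t_1)^{N-1}(t_2-x)^{N-1}\big)
$$

is homogeneous of degree $-\beta$. So $(t_1t_2)^{\beta/2}\Phi$ depends only on $t=t_1/(t_1-t_2)$, and equals $T^{\beta/2}\tau_1$. On functions of this $t$ we have $\delta=-t_1\partial_1=t_2\partial_2$.

Write $\delta^{j+k}=(-t_1\partial_1)^j(t_2\partial_2)^k$. Triangular row and column operations give

$$
\det\big[\delta^{j+k}(T^{\beta/2}\tau_1)\big]_{j,k=0}^{N-1}=(t_1t_2)^{N(N-1+\beta)/2}\det\big[(-\partial_1)^j\partial_2^k\Phi\big]_{j,k=0}^{N-1}.
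$$

For $j,k<N$, differentiation produces no boundary terms. With $(c)_j$ the rising factorial,

$$
(-\partial_1)^j\partial_2^k\Phi=(a+N-j)_j\,(b+N-k)_k\;L\big((x-t_1)^{N-1-j}(t_2-x)^{N-1-k}\big).
$$

The powers of $x-t_1$ and of $t_2-x$ are triangular bases of $V$, so the determinant of the last factor is $(-1)^{N(N-1)/2}D$. Now set $(t_1,t_2)=(-t,1-t)$, where $t_1t_2=T$ and $D=E(t)$. ∎

The constant in Proposition 3 is nonzero in the Jacobi case. It is also nonzero in the Cauchy case with real $\eta_1,\eta_2$, because convergence forces $\eta_1>N-1$.
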